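\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, mathtools}
\usepackage[colorlinks, citecolor=black, linkcolor=black, urlcolor=black]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\orto}{\mathrm{O}}
\newcommand{\defi}[1]{\textit{#1}}
\DeclareMathOperator{\tr}{tr}

\title[Convergence rates for Witsenhausen's problem]{The rate of convergence of
optimization hierarchies for Witsenhausen's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bekker, Kuryatnikova, Oliveira, and Vera proved that a completely positive
hierarchy converges to the largest density of a subset of~$S^{n-1}$ without
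orthogonal pairs. We show that the error at level~$r$ has exact
order~$r^{-1/n}$ for every~$n \geq 3$, and we give a logarithmic rate for every
closed set of forbidden inner products. The proof uses a supersaturation
version, with the best exponent, of the recently proved double-cap conjecture.
This version holds also over the complex numbers and the quaternions, and it
settles Montina's complex double-cap conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let~$\mu$ be the uniform probability measure on the unit
sphere~$S^{n-1} \subseteq \R^n$. How large can a measurable subset of the sphere
be if no two of its points are orthogonal? The question is due to
Witsenhausen~\cite{W}; call the supremum of the measures~$\alpha_n$. The set
$\{\, x : |x_1| > 1/\sqrt2\,\}$ has no orthogonal pairs, and Kalai's
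\defi{double-cap conjecture}~\cite{K} states that it is optimal.

Upper bounds were given, among others, by Frankl and Wilson~\cite{FW}, by
DeCorte and Pikhurko~\cite{DP}, by DeCorte, Oliveira, and Vallentin~\cite{DOV},
by Bekker, Kuryatnikova, Oliveira, and Vera~\cite{BKOV}, and by Czifra, Dúcz,
Matolcsi, Varga, and Zsámboki~\cite{CDMVZ}. In October 2026, Ibiapina, Gomes,
Pio, Belo, and Ferreira~\cite{IGPBF} proved the conjecture.

This supersedes the numerical bounds of~\cite{BKOV}. The main theoretical result
of that paper is that several optimization hierarchies converge to~$\alpha_n$.
Its proof is by compactness and says nothing about the speed of convergence,
which is our subject.

\subsection{Hierarchies}

For a closed set~$D \subseteq (-1,1)$, let~$G = G(S^{n-1}, D)$ be the graph on
the sphere whose edges are the pairs with inner product in~$D$, and
let~$\alpha(G)$ be the supremum of the measures of its measurable independent
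sets. So~$\alpha_n = \alpha(G_n)$ for \defi{Witsenhausen's graph}
$G_n = G(S^{n-1}, \{0\})$.

For~$r \geq 1$, let~$\Ccal_r$ be the cone of symmetric
kernels~$Z \in L^2(S^{n-1} \times S^{n-1})$ for which
$\sum_{i \neq j} Z(x_i, x_j) \geq 0$ for almost all~$(x_1, \ldots, x_{r+2})$,
and let~$\Ccal_r^*$ be its dual cone. With~$J$ the constant-one kernel, the
\defi{completely positive hierarchy} of~\cite{BKOV} is
\[
\begin{array}{r@{\ }l}
\gamma_r(G) = \sup & \langle A, J\rangle\\
&\int A(x,x)\, d\mu(x) = 1,\\
&A(x,y) = 0\quad\text{if~$x\cdot y \in D$,}\\
&\text{$A \in \Ccal_r^*$ is continuous and positive semidefinite.}
\end{array}
\]
Our values are those of~\cite{BKOV} divided by the area of the sphere. For
finite graphs the hierarchy goes back to De Klerk and Pasechnik~\cite{KP}.

Theorem~5.5 of~\cite{BKOV} says that~$\gamma_r(G)$ decreases to~$\alpha(G)$
if~$n \geq 3$; Bekker~\cite{B} extends the theory to further geometric problems.
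We know of no earlier rate of convergence for these graphs. For Witsenhausen's
graph we find the exact one.

\begin{theorem}\label{thm:main}
For every~$n \geq 3$ there are~$c$, $C > 0$ such that for all~$r \geq 1$
\[
c\, r^{-1/n} \leq \gamma_r(G_n) - \alpha_n \leq C r^{-1/n}.
\]
\end{theorem}

A weaker rate holds for all graphs covered by the convergence theorem.

\begin{theorem}\label{thm:general}
For every~$n \geq 3$ there is~$c > 0$ such that, if~$D \subseteq (-1,1)$ is
closed and~$G = G(S^{n-1}, D)$, then
$\gamma_r(G) - \alpha(G) = O((\log r)^{-c})$.
\end{theorem}

By~\cite[Theorems~3.1 and~4.3]{BKOV}, level~$r+2$ of the Lasserre hierarchy and
the $(r+3)$-point bound lie between~$\alpha(G)$ and~$\gamma_r(G)$, so both upper
bounds hold for these hierarchies too. We do not know whether they converge
faster than~$\gamma_r$, nor whether the rate in Theorem~\ref{thm:general} can be
made polynomial.

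\subsection{Sets with few orthogonal pairs}

A feasible solution of~$\gamma_r(G_n)$ resembles a set with few orthogonal
pairs, so we need to know how large such a set can be. We answer this in the
projective space~$X$ of lines in~$\F^n$, where~$\F$ is~$\R$, $\C$, or~$\HH$.
Let~$\mu$ be the invariant probability measure on~$X$, let~$\alpha$ be the
measure of the ball $\{\, x : |x_1|^2 > 1/2\,\}$, and let~$\Ecal(f_1, f_2)$ be
the average of~$f_1(x) f_2(y)$ over all orthogonal pairs~$(x,y)$. Write
$\beta = \dim_\R \F$ and
\[
\kappa = \beta(n-2)/2.
\]

\begin{theorem}\label{thm:super}
For every~$n \geq 3$ there is~$C$ such that every measurable
$f\colon X \to [0,1]$ satisfies
\[
\int_X f\, d\mu \leq \alpha + C\, \Ecal(f,f)^{1/(1+\kappa)}.
\]
The exponent cannot be increased.
\end{theorem}

So a subset of~$S^{n-1}$ of measure~$\alpha_n + \epsilon$ contains a fraction at
least~$c\epsilon^{n/2}$ of all orthogonal pairs. Qualitative supersaturation on
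the sphere is due to Castro-Silva~\cite{CS}.

For~$\F = \R$, the case~$\Ecal(f,f) = 0$ is the double-cap theorem
of~\cite{IGPBF}. For~$\F = \C$ it says that a subset of the unit sphere
of~$\C^n$ without orthogonal pairs has measure at most~$2^{1-n}$: let~$f(x)$ be
the fraction of the unit vectors of the line~$x$ that lie in the set. This was
conjectured by Montina~\cite[Conjecture~2]{M}. For~$\F = \HH$ the sharp bound
is~$n4^{1-n}$.

We treat the case~$\Ecal(f,f) = 0$ in~\S\ref{sec:cap} by adapting the method
of~\cite{IGPBF}, and we prove Theorem~\ref{thm:super} in~\S\ref{sec:super}. The
upper bounds for~$\gamma_r$ are in~\S\ref{sec:upper} and the lower bound is
in~\S\ref{sec:lower}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

Throughout, $n \geq 3$. The letters~$c$ and~$C$ denote positive constants that
may change from line to line and depend only on~$n$ and~$\F$ (and on~$D$
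in~\S\ref{sec:general}). Integrals with no measure shown are with respect
to~$\mu$, and~$\|f\|$ is the~$L^2$ norm of a function~$f$.

\subsection{Projective spaces}

Set
\[
a = \beta/2,\qquad b = \beta(n-1)/2,\qquad N = a+b,\qquad\text{so that }
\kappa = b-a.
\]
Points of~$X$ are represented by unit vectors, and the
distance~$\theta \in [0,\pi/2]$ between~$x$ and~$y$ is given
by~$\cos\theta = |x^*y|$. A ball of radius~$\theta$ has measure~$V(\theta)$,
where~$V'(\theta)$ is proportional to $\sin^{2b-1}\theta\cos^{2a-1}\theta$;
thus~$\alpha = V(\pi/4)$. Given a unit vector~$e$ we write~$s(x) = |e^*x|^2$.

Let~$\nu$ be the invariant probability measure on orthogonal pairs. Under~$\nu$,
the vector $(s(x), s(y), 1-s(x)-s(y))$ has the Dirichlet distribution with
parameters~$(a,a,\kappa)$. We have $\Ecal(f_1,f_2) = \langle f_1, Tf_2\rangle$,
where~$(Tf)(x)$ is the average of~$f$ over~$x^\perp$. The eigenvalues of~$T$ are
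the values at~$-1$ of the Jacobi polynomials with parameters~$(b-1,a-1)$
normalized to be~$1$ at~$1$, namely $(-1)^j (a)_j/(b)_j$, each with finite
multiplicity. Since~$b > a$ they tend to zero, so~$T$ is compact on~$L^2(X)$.

A \defi{pair} consists of two measurable functions~$f_1$, $f_2\colon X \to [0,1]$.
Every sequence of pairs has a weakly convergent subsequence, and since~$T$ is
compact,~$\Ecal(f_1,f_2)$ passes to the limit.

An invertible matrix~$g$ over~$\F$ acts on~$X$. Write~$\det g$ for its
determinant as a real linear map and~$g^{-*} = (g^*)^{-1}$. Then
\begin{align}
\int F\, d\mu &= |\det g| \int F(gx)\, |gx|^{-2N}\, d\mu(x),\label{eq:jac}\\
\int F\, d\nu &= \int F(gx, g^{-*}y)\, (|gx|\,|g^{-*}y|)^{-2b}\, d\nu(x,y).
\label{eq:jac-nu}
\end{align}
The first formula follows from polar coordinates. For the second, note
that~$\nu$ is, up to a constant, the limit of~$\epsilon^{-\beta}\mu\otimes\mu$
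restricted to~$\{|x^*y| < \epsilon\}$. Apply~\eqref{eq:jac} in both variables,
and use that the map divides the inner product of unit representatives
by~$|gx|\,|g^{-*}y|$ and that~$2N - \beta = 2b$.

\subsection{Harmonic analysis on the sphere}\label{sec:harmonic}

Here~$\F = \R$, so~$\kappa = n/2-1$. Let~$P_k = P_k^n$ be the Gegenbauer
polynomial for~$S^{n-1}$, with~$P_k(1) = 1$. The spherical harmonics of
degree~$k \geq 1$ form a space of dimension~$h_k \asymp k^{n-2}$ on which the
Laplacian is~$-k(k+n-2)$. Darboux's formula~\cite[Theorem~8.21.8]{S} states that
\begin{equation}\label{eq:darboux}
h_k^{1/2} P_k(\cos\theta) = c_1(\theta)\cos\omega_k(\theta) + O(1/k),\qquad
\omega_k(\theta) = (k+\kappa)\theta - \kappa\pi/2,
\end{equation}
uniformly on compact subsets of~$(0,\pi)$, with~$c_1$ positive and continuous.
Since $(n-1)(P_k^n)' = k(k+n-2)P_{k-1}^{n+2}$, for each fixed~$j \geq 0$ we get
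\begin{equation}\label{eq:decay}
P_k^{(j)}(t) = O(k^{j-\kappa})\quad\text{uniformly on compact subsets of~$(-1,1)$.}
\end{equation}

Fix a smooth function~$\vartheta\colon [0,\infty) \to [0,1]$ that is~$1$
on~$[0,1/2]$ and~$0$ on~$[1,\infty)$. For small~$w > 0$, let~$\phi_x$ be the
probability density on the sphere proportional to~$\vartheta(\theta/w)$,
where~$\theta$ is the distance to~$x$, and
let~$\hat\phi_k = \int P_k(x\cdot y)\phi_x(y)\, d\mu(y)$. For~$k \geq 1$,
\begin{equation}\label{eq:multiplier}
|\hat\phi_k| \leq C(kw)^{-2}\qquad\text{and}\qquad
1 - \hat\phi_k^2 \asymp \min\{1, (kw)^2\}.
\end{equation}
The first estimate holds because the Laplacian of~$\phi_x$ has~$L^1$
norm~$O(w^{-2})$, and it implies the second for large~$kw$. For small~$kw$ use
$1 - P_k(\cos\theta) \asymp (k\theta)^2$, which follows from Taylor's formula.
In the remaining range, the Mehler--Heine formula~\cite[Theorem~8.1.1]{S} shows
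that~$\hat\phi_k$ differs by~$o(1)$, as~$w \to 0$, from the Fourier transform at
frequency~$kw$ of a fixed radial probability density on~$\R^{n-1}$. That
transform has modulus less than~$1$ away from the origin.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The double-cap theorem in projective spaces}\label{sec:cap}

Let~$R = V^{-1}$, so~$R(p)$ is the radius of a ball of measure~$p$.

\begin{theorem}\label{thm:cap}
If~$(f_1,f_2)$ is a pair with~$\Ecal(f_1,f_2) = 0$, then
$R(\int f_1) + R(\int f_2) \leq \pi/2$. If equality holds and both integrals are
positive, then~$f_1$ and~$f_2$ are almost everywhere the characteristic
functions of concentric balls.
\end{theorem}

For~$\F = \R$ this is, in essence, the main theorem of Ibiapina, Gomes, Pio,
Belo, and Ferreira~\cite{IGPBF}. The strategy below is also theirs: obtain an
optimal pair by compactness, as DeCorte and Pikhurko~\cite{DP} did, deform it
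projectively, express a sum of second variations through first variations, and
bound these by their values for a ball. We maximize the sum of the radii and use
the strong maximum principle, which replaces their analysis of the extremal
profile.

Given a pair and an invertible~$g$, let~$f_1^g(x) = f_1(g^{-1}x)$
and~$f_2^g(y) = f_2(g^*y)$. By~\eqref{eq:jac-nu} this action preserves the
condition~$\Ecal = 0$. Set
\[
p_i(g) = \int f_i^g\qquad\text{and}\qquad
M_i(g) = \int f_i^g(x)\,(Nxx^* - aI)\, d\mu(x).
\]
By~\eqref{eq:jac} these are smooth in~$g$. The matrices~$M_i$ are Hermitian and
have trace zero. For Hermitian matrices we use the inner product
$\langle M,H\rangle = \operatorname{Re}\tr MH$, and we write~$\partial_H^j F(g)$
for the $j$th derivative of~$F(\exp(-\tau H/2)g)$ at~$\tau = 0$. Given a unit
vector~$e$, let~$v$ run over an orthonormal basis of~$e^\perp$ as a real space,
which has dimension~$2b$, and set
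\[
H_v = ve^* + ev^*\qquad\text{and}\qquad \Lcal = \frac14\sum_v \partial_{H_v}^2.
\]
Finally, let~$\Delta = \sum_H \partial_H^2$, the sum being over an orthonormal
basis of the Hermitian matrices. The proof rests on the following identities.

\begin{lemma}\label{lem:variations}
We have $\partial_H p_1 = \langle M_1,H\rangle$,
$\partial_H p_2 = -\langle M_2,H\rangle$, $\Delta p_i = 0$, and
\[
\Lcal p_i = \int f_i^g\,\Theta(s),\qquad
(\Lcal + \partial_{ee^*}^2)p_i = \frac{\kappa}{2}\, e^*M_ie,
\]
where $\Theta(s) = N(N+1)s(1-s) - N(a+\kappa s)/2$.
\end{lemma}

\begin{proof}
Let $\varrho_H(\tau,x) = \exp(-a\tau\tr H)\,(x^*\exp(-\tau H)x)^{-N}$.
By~\eqref{eq:jac}, the values of~$p_1$ and~$p_2$ at~$\exp(-\tau H/2)g$ are
$\int f_1^g\varrho_H(\tau,\cdot)$ and~$\int f_2^g\varrho_H(-\tau,\cdot)$.
At~$\tau = 0$,
\[
\varrho_H' = Nx^*Hx - a\tr H\qquad\text{and}\qquad
\varrho_H'' = (\varrho_H')^2 + N\bigl((x^*Hx)^2 - x^*H^2x\bigr).
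\]
This gives the first derivatives. The sum of~$\varrho_H''$ over an orthonormal
basis is unitarily invariant, hence constant in~$x$, and it has integral zero.
So~$\Delta p_i = 0$.

We have $x^*H_vx = 2\operatorname{Re}(v^*xx^*e)$ and~$H_v^2 = vv^* + ee^*$, whence
\begin{equation}\label{eq:sums}
\sum_v (x^*H_vx)^2 = 4s(1-s)\qquad\text{and}\qquad
\sum_v H_v^2 = 2(aI + \kappa ee^*).
\end{equation}
So $\frac14\sum_v\varrho_{H_v}'' = \Theta(s)$. Adding
$\varrho_{ee^*}'' = (Ns-a)^2 - Ns(1-s)$ gives~$\kappa(Ns-a)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
By weak compactness, $R(\int f_1) + R(\int f_2)$ attains its maximum among pairs
with~$\Ecal = 0$, and balls show that the maximum is at least~$\pi/2$. If one
integral is~$0$, then the sum is at most~$\pi/2$; if one is~$1$, then the other
is~$0$. So it suffices to show that a maximizer with both integrals in~$(0,1)$
consists of concentric balls whose radii add up to~$\pi/2$.

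For such a maximizer, $W = R(p_1) + R(p_2)$ is a smooth function of~$g$ with a
maximum at~$g = I$. Set
\[
M = R'(p_1)M_1 + R'(p_2)M_2\qquad\text{and}\qquad
\nabla W = R'(p_1)M_1 - R'(p_2)M_2,
\]
so~$\partial_H W = \langle\nabla W,H\rangle$ and~$\nabla W(I) = 0$. At each~$g$,
let~$e$ be an eigenvector for the largest eigenvalue of~$M$. Since~$\tr M = 0$
we have~$e^*Me \geq c|M|$.

We claim that~$M(I) \neq 0$. Suppose otherwise. By Lemma~\ref{lem:variations},
near~$I$ we have
\[
(\Delta + \Lcal + \partial_{ee^*}^2)W
\geq \frac{\kappa}{2}e^*Me - C(|M|^2 + |\nabla W|^2) \geq c|M| - |\nabla W|,
\]
where~$C$ may depend on the pair. Now~$W$ is a function of the positive-definite
matrix~$g^*g$. In this variable, the inequality shows that~$W$ is a subsolution
of a uniformly elliptic linear operator with bounded coefficients and no term of
order zero. By Hopf's strong maximum principle~\cite[Theorem~3.5]{GT}, which
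needs no regularity of the coefficients, such a subsolution is constant near an
interior maximum. Then~$\nabla W$ and~$M$ vanish near~$I$, so~$p_1$ is constant
there. By~\eqref{eq:jac},
\[
\int (f_1(x) - p_1)(1 - x^*Hx)^{-N}\, d\mu(x) = 0
\]
for all small Hermitian~$H$. Expanding, we see that~$f_1 - p_1$ is orthogonal to
every polynomial in the entries of~$xx^*$, so~$f_1 = p_1$ almost everywhere. But
then $\Ecal(f_1,f_2) = p_1p_2 > 0$. This proves the claim.

From now on~$g = I$. Let~$r_i = R(p_i)$ and
$\xi = R'(p_i)\,e^*M_ie = e^*Me/2 > 0$. As~$e$ is an eigenvector of both~$M_i$,
we have~$\partial_{H_v}p_i = 0$, and the lemma gives
\begin{equation}\label{eq:second}
0 \geq (\Lcal + \partial_{ee^*}^2)W
= \kappa\xi - \xi^2\sum_{i=1}^2 \frac{V''(r_i)}{V'(r_i)}.
\end{equation}
Here $V''(r)/V'(r) = 2\kappa\cot r + (2a-1)(\cot r - \tan r)$.
Since~$r_1 + r_2 \geq \pi/2$, we have~$\cot r_1 \leq \tan r_2$
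and~$\cot r_2 \leq \tan r_1$, so the sum is at most
$2\kappa(\cot r_1 + \cot r_2)$.

Among functions~$X \to [0,1]$ with integral~$p_i$, the integral against~$Ns-a$
is maximized only by the characteristic function of the ball of radius~$r_i$
centered at~$e$. Hence
\[
e^*M_ie \leq \int_0^{r_i}(N\cos^2\theta - a)V'(\theta)\, d\theta
= \frac12 V'(r_i)\sin r_i\cos r_i,
\]
that is, $2\xi \leq \sin r_i\cos r_i$. Now~\eqref{eq:second} yields
\[
0 \geq 1 - 2\xi(\cot r_1 + \cot r_2) \geq 1 - \cos^2r_1 - \cos^2r_2 \geq 0.
\]
Equality holds throughout. So~$r_1 + r_2 = \pi/2$, and both~$f_i$ are
characteristic functions of balls centered at~$e$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Supersaturation}\label{sec:super}

We derive Theorem~\ref{thm:super} from a statement about sets of small maximum
degree.

\begin{theorem}\label{thm:degree}
Let~$h > 0$ and let~$f\colon X \to [0,1]$ be measurable. If~$Tf \leq h^\kappa$
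almost everywhere on~$\{f > 0\}$, then $\int f \leq \alpha + Ch$.
\end{theorem}

The idea is to deform the pair~$(f,f)$ by maps that preserve the extremal ball.
On average the excess measure grows at least like~$\|g\|^2$. On the other hand,
orthogonal pairs stay rare as long as~$h\|g\|^2$ is small, and then
Theorem~\ref{thm:cap} keeps the excess small.

Fix~$e$, write~$u = s - 1/2$, and let~$\chi$ be the characteristic function of
the ball~$\{u > 0\}$. Since~$H_v$ anticommutes with~$2ee^* - I$, the
maps~$\exp(\tau H_v)$ preserve this ball. Let~$\Gcal = \{\, g : |\det g| = 1\,\}$.
For the pair~$(f_1,f_2) = (f,f)$ and~$g \in \Gcal$, set
\[
z = \frac{p_1+p_2}{2} - \alpha,\qquad
\delta = \sum_{i=1}^2\int|f_i^g - \chi|,\qquad
d = \sum_{i=1}^2\int|f_i^g - \chi|\,|u|.
\]
Since~$\mu\{|u| \leq y\} \leq Cy$ for all~$y > 0$, we have~$\delta^2 \leq Cd$.
With~$\Sigma = aI + \kappa ee^*$, let
\[
P(g) = \tr(g^*\Sigma g) + \tr(g^{-1}\Sigma g^{-*})
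\asymp \|g\|^2 + \|g^{-1}\|^2.
\]
The second derivative of~$\exp(\tau H_v/2)\Sigma\exp(\tau H_v/2)$ at~$\tau = 0$
is~$NH_v^2/2$, so~\eqref{eq:sums} gives
\begin{equation}\label{eq:barrier}
\Lcal P = (N/4)P.
\end{equation}
The main step is to show that~$z$ is nearly a subsolution of this equation.

\begin{lemma}\label{lem:subsolution}
Let~$f$ and~$h$ be as in Theorem~\ref{thm:degree} and let~$g \in \Gcal$. Then
$\Ecal(f_1^g,f_2^g) \leq C(hP)^\kappa$. If moreover~$hP \leq 1$ and~$d$ is less
than a small constant, then
\[
\Lcal z \geq (N/4)z + cd - C(hP)^{3/2}.
\]
\end{lemma}

\begin{proof}
Let~$0 \leq F \leq f_1^g$ and write~$F(gx) = F_0(x)$, so~$F_0 \leq f$. Consider
the measure $d\nu' = F_0(x)f(y)\, d\nu$. We have
$2b = 2N(1-1/n) = 2\kappa + 2N/n$ and~$|g^{-*}y| \geq \|g\|^{-1}$.
So~\eqref{eq:jac-nu} and Hölder's inequality give
\[
\Ecal(F,f_2^g) \leq \|g\|^{2\kappa}
\Bigl(\int|gx|^{-2N}d\nu'\Bigr)^{1-1/n}
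\Bigl(\int|g^{-*}y|^{-2N}d\nu'\Bigr)^{1/n}.
\]
By hypothesis the marginals of~$\nu'$ are at most~$h^\kappa F_0\mu$
and~$h^\kappa f\mu$. Using~\eqref{eq:jac} we get
\begin{equation}\label{eq:edges}
\Ecal(F,f_2^g) \leq C(hP)^\kappa\Bigl(\int F\Bigr)^{1-1/n}.
\end{equation}
This contains the first assertion.

Let~$u_0 = \kappa/(4N+4)$ and let~$m_i$ be the integral of~$f_i^g$
over~$\{u < -u_0\}$. We have
\[
\Theta(s) = N/4 - u\bigl(N(N+1)u + N\kappa/2\bigr),
\]
and the factor in parentheses is at least~$N\kappa/4$ when~$u \geq -u_0$.
Invariance of the ball gives~$\int\chi\,\Theta(s) = 0$, and
$-u(f_i^g - \chi) = |u|\,|f_i^g - \chi|$. So by Lemma~\ref{lem:variations},
\begin{equation}\label{eq:Lz}
\Lcal z = \frac12\sum_{i=1}^2\int(f_i^g - \chi)\Theta(s)
\geq \frac N4z + \frac{N\kappa}{8}d - C(m_1+m_2).
\end{equation}

To bound~$m_1$, let~$F$ be the restriction of~$f_1^g$ to~$\{u < -u_0\}$ and
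let~$\chi'$ be the characteristic function of~$\{u > u_0/2\}$. For~$y$ uniform
in~$x^\perp$, the ratio~$s(y)/(1-s(x))$ has the beta distribution with
parameters~$(a,\kappa)$. Hence~$T\chi' \geq c$ on~$\{u < -u_0\}$. The
function~$F' = \chi'(1-f_2^g)$ satisfies~$\chi' \leq f_2^g + F'$
and~$\int F' \leq Cd$, so~\eqref{eq:edges} gives
\[
cm_1 \leq \Ecal(F,\chi') \leq C(hP)^\kappa m_1^{1-1/n} + m_1^{1/2}\|TF'\|.
\]
The functions~$F'/\sqrt d$ are bounded in~$L^2$ and tend to zero in~$L^1$
as~$d \to 0$, so they tend to zero weakly. As~$T$ is compact,
$\|TF'\|^2 = o(d)$ uniformly. Therefore $m_1 \leq C(hP)^{n\kappa} + o(d)$, and by
symmetry the same holds for~$m_2$. Since~$n\kappa \geq 3/2$, the result follows
from~\eqref{eq:Lz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Call a pair \defi{centered} if~$p_1 = p_2$ and~$e$ is an eigenvector for the
largest eigenvalue of~$M_1 + M_2$. A sequence of centered pairs
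with~$p_i \geq \alpha$ and~$\Ecal \to 0$ converges to~$(\chi,\chi)$ in~$L^1$.
Indeed, by Theorem~\ref{thm:cap} any weak limit point consists of two copies of
a ball of radius~$\pi/4$, say with center~$e'$. For this pair, $M_1 + M_2$ is a
positive multiple of~$e'e'^* - I/n$, so~$e' = e$ in~$X$. Finally, weak
convergence of $[0,1]$-valued functions to a characteristic function implies
convergence in~$L^1$.

If the theorem is false, then there is a sequence of~$(f,h)$ for which
\[
K = \frac{\int f - \alpha}{2hP(I)} \to \infty;
\]
in particular~$h \to 0$. All limits below are along this sequence. Rotate~$f$ so
that~$(f,f)$ is centered. Since~$\Ecal(f,f) \leq h^\kappa$, we have~$z(I) \to 0$.

Set~$t(g) = KhP(g)$ and~$\psi(t) = t - t^{5/4}$; on~$(0,1/4]$ the
function~$\psi$ is positive, increasing, and concave. The set
\[
\Omega = \{\, g \in \Gcal : \text{$t(g) \leq 1/4$ and $(f_1^g,f_2^g)$ is centered}\,\}
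\]
is compact, and eventually it contains~$I$, because~$t(I) = z(I)/2$. Let~$g$
maximize~$z - \psi(t)$ on~$\Omega$. Then~$z > \psi(t) > 0$ at~$g$, and
Lemma~\ref{lem:subsolution} gives $\Ecal(f_1^g,f_2^g) \leq CK^{-\kappa} \to 0$.
By the first paragraph, $\delta$, $d$, and~$z$ tend to zero at~$g$, and then so
does~$t$.

For each~$v$ we construct a curve in~$\Omega$ through~$g$ of the form
\[
g_v(\tau) = k(\tau)\exp(-y(\tau)H_0/2)\exp(-\tau H_v/2)\,g,\qquad
H_0 = ee^* - I/n,
\]
with~$y(0) = 0$ and~$k(0) = I$. Since~$\exp(\tau H_v)$ preserves~$\chi$, the
first two derivatives of~$p_i$ and~$M_i$ in the direction~$H_v$ are integrals of
fixed smooth functions against~$f_i^g - \chi$, so they are~$O(\delta)$.
Moreover,
\[
\partial_{H_0}(p_1-p_2) = e^*(M_1+M_2)e \geq c,\qquad
\partial_{H_v}(p_1-p_2) = \langle M_1+M_2,H_v\rangle = 0.
\]
By the implicit function theorem there is a smooth function~$y$ that
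keeps~$p_1 = p_2$, with~$y'(0) = 0$ and~$y''(0) = O(\delta)$. The largest
eigenvalue of~$M_1 + M_2$ is simple, with a gap bounded away from zero. So the
corresponding line moves smoothly with~$\tau$, with first two
derivatives~$O(\delta)$ at~$0$, and we can bring it back to~$e$ by a unitary
matrix~$k(\tau)$ with~$k'(0)$, $k''(0) = O(\delta)$. Then~$g_v(\tau) \in \Omega$
for small~$\tau$.

The rotation~$k$ does not affect~$z$. Since~$p_1 = p_2$ at~$g$, we have
$\partial_{H_0}z = (N/2)\int(f_1^g - f_2^g)u = O(d)$. Hence
\[
(z\circ g_v)''(0) = \partial_{H_v}^2z + O(\delta d)\qquad\text{and}\qquad
(t\circ g_v)''(0) = \partial_{H_v}^2t + O(\delta t).
\]
The second derivative of~$z - \psi(t)$ along~$g_v$ is at most zero at~$\tau = 0$.
Sum over~$v$ and use the concavity of~$\psi$, equation~\eqref{eq:barrier}, and
Lemma~\ref{lem:subsolution} with~$hP \leq t$ to get
\[
0 \geq (N/4)(z - t\psi'(t)) + cd - Ct^{3/2} - C\delta d - C\delta t.
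\]
Now $z - t\psi'(t) > \psi(t) - t\psi'(t) = t^{5/4}/4$. Since~$\delta \to 0$
and~$\delta^2 \leq Cd$, eventually $C\delta d + C\delta t \leq cd + O(t^2)$.
So~$t^{5/4} \leq Ct^{3/2}$, which is impossible for~$t \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Apply Theorem~\ref{thm:degree} to the restriction of~$f$ to
$\{Tf \leq h^\kappa\}$. By Markov's inequality,
\begin{equation}\label{eq:super}
\int f \leq \alpha + Ch + h^{-\kappa}\Ecal(f,f)\qquad\text{for all~$h > 0$.}
\end{equation}
Optimizing over~$h$ gives the inequality. The ball~$\{s > 1/2-\epsilon\}$ has
measure at least~$\alpha + c\epsilon$. An orthogonal pair in it has
$|s(x) - 1/2| < \epsilon$ and~$1 - s(x) - s(y) < 2\epsilon$, an event of
probability~$O(\epsilon^{1+\kappa})$ under the Dirichlet distribution. So the
exponent is optimal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

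\section{Convergence}\label{sec:upper}

From now on~$\F = \R$ and~$m = r+2$. Since~$\gamma_r$ is nonincreasing and at
most~$1$, it suffices to prove Theorems~\ref{thm:main} and~\ref{thm:general} for
large~$r$.

\subsection{From quadratic inequalities to the hierarchy}

Let~$G = G(S^{n-1},D)$ and write~$\alpha = \alpha(G)$; note that~$\alpha > 0$.
Take a feasible solution of~$\gamma_r(G)$ with objective value at
least~$\alpha$. After averaging over~$\orto(n)$ and rescaling, Schoenberg's
theorem~\cite{Sch} lets us write it as~$\rho(x\cdot y)$, where
\[
\rho = \sum_{k\geq0}a_kP_k,\qquad a_k \geq 0,\qquad a_0 = 1,\qquad
\rho(1) = \sum_{k\geq0}a_k \leq 1/\alpha.
\]
The objective value is~$1/\rho(1)$, so we want a lower bound for~$\rho(1)$. We
have~$\rho = 0$ on~$D$, and~$\rho \geq 0$ since~$\Ccal_r$ contains all
nonnegative symmetric kernels.

Take~$w = m^{-1/n}$ in~\S\ref{sec:harmonic}, so that
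\begin{equation}\label{eq:w}
\|\phi_e\|^2 + w^2\|\phi_e\|_{H^1}^2 \leq Cw^{1-n} = Cmw,
\end{equation}
where~$\|f\|_{H^1}^2 = \|f\|^2 + \|\nabla f\|^2$. For a symmetric,
$\orto(n)$-invariant bilinear form~$Q$ that is continuous in this norm, write
\[
Q^\rho = \iint\rho(x\cdot y)\,Q(\phi_x,\phi_y)\, d\mu(x)\, d\mu(y)
= \sum_{k\geq0}a_k\hat\phi_k^2Q_k,
\]
where~$Q_k$ is the eigenvalue of~$Q$ on harmonics of degree~$k$. The first part
of the next lemma is the usual Pólya-type estimate, as in~\cite{KP}.

\begin{lemma}\label{lem:polya}
Let~$Q$ be as above.
\begin{enumerate}
\item[(i)] If~$Q(f,f) \geq 0$ for all smooth~$f \geq 0$, then
$Q^\rho \geq -Q(\phi_e,\phi_e)/(m-1)$.
\item[(ii)] Suppose~$Q$ is bounded on~$L^2$, that~$Q(f,f') \geq 0$ whenever~$f$,
$f' \geq 0$, and that~$Q(\phi_e,\phi_e) = 0$. If~$\epsilon \geq 0$ and
$\int f \leq \alpha + \epsilon + Q(f,f)$ for all measurable
$f\colon S^{n-1} \to [0,1]$, then
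\[
\sum_{k\geq0}a_k\hat\phi_k^2 + 4Q^\rho \geq 1/\alpha - C(\epsilon + w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Taking~$f = \phi_{x_1} + \cdots + \phi_{x_m}$ shows that the kernel
$Q(\phi_x,\phi_y) + Q(\phi_e,\phi_e)/(m-1)$ is in~$\Ccal_r$. This proves~(i).

For~(ii), let~$f \geq 0$ have integral~$\alpha$. The function~$\min\{1,2f\}$
lies between~$2f - f^2$ and~$2f$, so the hypothesis gives
$\|f\|^2 + 4Q(f,f) \geq \alpha - \epsilon$. By homogeneity,
$\|f\|^2 + 4Q(f,f) - \alpha^{-2}(\alpha-\epsilon)(\int f)^2 \geq 0$ for
all~$f \geq 0$. Apply~(i) to this form and use~\eqref{eq:w}.
\end{proof}

\subsection{Convergence for distance graphs}\label{sec:general}

Let~$\Ecal_t(f,f')$ be the average of~$f(x)f'(y)$ over all pairs
with~$x\cdot y = t$. The eigenvalues of~$\Ecal_t$ are~$P_k(t)$.
Since~$\kappa \geq 1/2$, for~$t$, $t' \in D$, for~$y > 0$, and for all~$k$ we
get from~\eqref{eq:decay} that
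\begin{equation}\label{eq:half}
\min\{1,(ky)^2\}\,|P_k(t)| \leq Cy^{1/2}\quad\text{and}\quad
|P_k(t) - P_k(t')| \leq C|t-t'|^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let~$\epsilon(\delta) \in [0,1]$ be the supremum of~$\int f - \alpha$ over all
Borel $f\colon S^{n-1} \to [0,1]$ with~$\Ecal_t(f,f) \leq \delta$ for
all~$t \in D$. Take such an~$f$, with~$\delta = y^{n^2+1}$ and~$y$ small. Let~$U$
be the set of orthogonal matrices within distance~$y$ of the identity in the
operator norm; it is invariant under conjugation and has Haar measure at
least~$cy^{n^2}$. Let~$\bar f(x)$ be the average of~$f(gx)$ over~$g \in U$.

The set~$\{\bar f > 2/3\}$ is independent. Indeed, if it contained~$x$ and~$x'$
with $x\cdot x' = t \in D$, then the average over~$U$ of
$f(gx)f(gx') \geq f(gx) + f(gx') - 1$ would exceed~$1/3$, giving
$\Ecal_t(f,f) \geq cy^{n^2} > \delta$. So the integral of~$\bar f$ outside this
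set is at least~$\int f - \alpha$, and~$f' = \min\{1, 3\bar f/2\}$ satisfies
\[
\int f' - \alpha \geq \frac32\Bigl(\int f - \alpha\Bigr).
\]
The map~$f \mapsto \bar f$ multiplies harmonics of degree~$k$ by a number
in~$[-1,1]$ that is~$1 - O((ky)^2)$. By~\eqref{eq:half},
$\Ecal_t(f',f') \leq (9/4)(\delta + Cy^{1/2}) \leq y^{1/3}$ for all~$t \in D$.
Thus $\epsilon(\delta) \leq (2/3)\epsilon(\delta^{1/(3n^2+3)})$ for
small~$\delta$. Iterating,
\[
\epsilon(\delta) \leq C(\log(1/\delta))^{-c_0},\qquad
c_0 = \log(3/2)/\log(3n^2+3).
\]

By~\eqref{eq:half} there is a set~$D_0 \subseteq D$ of at most~$C\delta^{-2}$
points such that every~$\Ecal_t$ with~$t \in D$ is within~$\delta$, in operator
norm, of some~$\Ecal_{t'}$ with~$t' \in D_0$. Set
$Q = \delta^{-1}\sum_{t\in D_0}\Ecal_t$. Every $[0,1]$-valued~$f$ satisfies
$\int f \leq \alpha + \epsilon(2\delta) + Q(f,f)$, since either~$Q(f,f) \geq 1$
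or~$\Ecal_t(f,f) \leq 2\delta$ for all~$t \in D$. Also~$Q(\phi_e,\phi_e) = 0$
for small~$w$. For~$t \in D$ we have~$\rho(t) = 0$, so~\eqref{eq:multiplier}
and~\eqref{eq:half} give
\[
\Ecal_t^\rho = \sum_k a_k(\hat\phi_k^2 - 1)P_k(t) \leq Cw^{1/2}.
\]
With~$\delta = w^{1/8}$, Lemma~\ref{lem:polya}(ii) yields
$\rho(1) \geq 1/\alpha - C(\epsilon(2\delta) + \delta)$, as required.
\end{proof}

\subsection{Convergence for Witsenhausen's graph}

Now let~$G = G_n$. Replacing a function on the sphere by its even part changes
neither its integral nor~$\Ecal_0(f,f)$, so~\eqref{eq:super} holds on the sphere
with~$\Ecal_0$ in place of~$\Ecal$, and~$\alpha = \alpha_n$.

Smoothing at scale~$w$ creates orthogonal pairs, but it also lowers the~$L^2$
norm, by an amount comparable to
\[
\eta = \sum_{k\geq1}a_k\min\{1,(kw)^2\}.
\]
To get the exact rate we need this gain to pay for the new pairs.

\begin{theorem}\label{thm:flat}
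For large~$r$ we have $\rho(t) \leq Cw^\kappa(\eta + w)$ whenever~$|t| \leq 2w$.
\end{theorem}

Taylor's formula alone gives vanishing of order two at best. To go further we
use positivity~$n$ times, gaining a factor~$w^{1/2}$ each time by means of the
following decomposition.

\begin{lemma}\label{lem:split}
Let~$F \geq 0$ be a smooth, compactly supported function on~$\R$ and
let~$L > 0$. Then~$F = F^\flat + F^\sharp$, where both parts are nonnegative,
$F^\flat$ is Lipschitz, $|(F^\flat)'| \leq F/L$ almost everywhere, and
$\|F^\sharp\| \leq 2L\|F'\|$.
\end{lemma}

\begin{proof}
Let $F^\flat(t) = \inf_{t'}\bigl(F(t') + L^{-1}|\int_t^{t'}F|\bigr)$, the
integral being with respect to Lebesgue measure. Then~$0 \leq F^\flat \leq F$
and $|F^\flat(t) - F^\flat(t')| \leq L^{-1}|\int_t^{t'}F|$.
Write~$E(t) = \int_{t-L}^{t+L}|F'|$. On~$[t-L,t+L]$ we have~$F \geq F(t) - E(t)$.
So the first term in the infimum is at least~$F(t) - E(t)$ if~$|t'-t| \leq L$,
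and otherwise the second term is. Hence~$F^\sharp \leq E$, and
$\|E\| \leq 2L\|F'\|$.
\end{proof}

The infimum can be taken over rational~$t'$, so the decomposition is measurable
in any parameters on which~$F$ depends.

Fix a smooth probability density~$\omega$ supported in~$[-1,1]$, set
$\omega_w(t) = \omega(t/w)/w$, and let~$\Phi$ be the convolution of~$n+2$ copies
of~$\omega_w$. For bounded, nonnegative, compactly supported~$F$ and~$G$
on~$\R^n$, let
\[
I_{F,G}(t) = \iint F(x)G(y)\,\Phi(t - x\cdot y)\, dx\, dy.
\]
Below, $C_K$ may depend on a parameter~$K \geq 1$, while~$C$ does not.

\begin{lemma}\label{lem:harnack}
For all~$K \geq 1$ and~$t \in \R$,
\begin{equation}\label{eq:harnack1}
|I_{F,G}'(t)| \leq \frac{n}{Kw}I_{F,G}(t) + C_Kw^{\kappa-1}\|F\|\|G\|.
\end{equation}
If~$F$ is smooth and supported in~$\{1 \leq |x| \leq 2\}$, then
\begin{equation}\label{eq:harnack2}
|I_{F,F}'(t)| \leq \frac{C}{Kw}I_{F,F}(t) + C_Kw^{\kappa+1}\|F\|_{H^1}^2.
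\end{equation}
\end{lemma}

\begin{proof}
Set~$L = Kw$. For a function~$Y$ on~$\R^n \times \R$ and~$j = 1$, \dots,~$n$, let
\[
(S_jY)(x,t) = \iint Y(x_1,\ldots,x_{j-1},y,x_{j+1},\ldots,x_n,\,t - x_jy - t')
\,\omega_w(t')\, dy\, dt'.
\]
This operator preserves positivity and commutes with translations in~$t$. At
frequency~$\xi$ in the variable~$t$, it is~$\hat\omega(w\xi)$ times the Fourier
transform in the $j$th variable evaluated at~$\xi x_j$. By Plancherel's theorem,
\begin{equation}\label{eq:plancherel}
\|\partial_tS_jY\| \leq \sup_\xi\,(2\pi|\xi|)^{1/2}|\hat\omega(w\xi)|\,\|Y\|
\leq Cw^{-1/2}\|Y\|.
\end{equation}

Let~$Y_0(y,t) = G(y)\omega_w(t)$ and~$Y_j = S_jY_{j-1}$. Then
$I_{F,G} = \int F(x)\,(\omega_w * Y_n(x,\cdot))\, dx$. Set~$W_0 = Y_0$, and
successively apply Lemma~\ref{lem:split} in the variable~$t$ to write
$S_jW_{j-1} = U_j + W_j$, where~$U_j = (S_jW_{j-1})^\flat$. By induction
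$0 \leq W_j \leq S_jW_{j-1} \leq Y_j$; in particular the lemma does apply. It
gives~$|\partial_tU_j| \leq Y_j/L$ and, with~\eqref{eq:plancherel},
$\|W_j\| \leq CKw^{1/2}\|W_{j-1}\|$. Therefore
\[
Y_n = U + W_n,\qquad U = \sum_{j=1}^nS_n\cdots S_{j+1}U_j,
\]
where $|\partial_tU| \leq (n/L)Y_n$ and~$\|W_n\| \leq C_Kw^{(n-1)/2}\|G\|$. The
part~$U$ contributes at most~$(n/L)I_{F,G}(t)$ to~$|I_{F,G}'(t)|$. The
part~$W_n$ contributes at most $\|F\|\|\omega_w'\|\|W_n\|$,
and~$\|\omega_w'\| \leq Cw^{-3/2}$. This proves~\eqref{eq:harnack1}.

For~\eqref{eq:harnack2}, let~$\pi_i(x) = x_i^2/|x|^2$, so~$\sum_i\pi_i = 1$.
Use Lemma~\ref{lem:split} to write~$F = F_i^\flat + F_i^\sharp$ along the $i$th
coordinate, and $\pi_iF = G_{ij}^\flat + G_{ij}^\sharp$ along the $j$th. Then
\[
I_{F,F} = \sum_iI_{F_i^\flat,\,\pi_iF}
+ \sum_{i,j}I_{\pi_jF_i^\sharp,\,G_{ij}^\flat}
+ \sum_{i,j}I_{\pi_jF_i^\sharp,\,G_{ij}^\sharp},
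\]
and all functions in the subscripts lie between~$0$ and~$F$. Integration by
parts in~$x_i$ gives
\[
|I_{F_i^\flat,\,\pi_iF}'(t)|
= \Bigl|\iint\partial_iF_i^\flat(x)\frac{y_i}{|y|^2}F(y)\,\Phi(t-x\cdot y)\,
dx\, dy\Bigr| \leq \frac{I_{F,F}(t)}{L}.
\]
The terms of the second sum obey the same bound, by integration by parts
in~$y_j$. In the third sum both functions have norm at most~$CL\|F\|_{H^1}$, and
we apply~\eqref{eq:harnack1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Write~$E = w^\kappa(\eta+w)$. Let~$K \geq n+10$ be a constant to be chosen, and
assume~$5Kw \leq 1/4$.

Extend each function~$f$ on the sphere to~$\tilde f(x) = f(x/|x|)\lambda(|x|)$,
where~$\lambda \geq 0$ is a fixed smooth function supported in~$[1,2]$,
normalized so that~$\int\tilde f\, dx = \int f$. Set
\[
\Psi(t) = \iint\rho(x\cdot y)\,I_{\tilde\phi_x,\tilde\phi_y}(t)\,
d\mu(x)\, d\mu(y) \geq 0.
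\]
By~\eqref{eq:harnack2}, the two invariant forms
\[
\frac{C}{Kw}I_{\tilde f,\tilde f}(t) \pm I_{\tilde f,\tilde f}'(t)
+ C_Kw^{\kappa+1}\|f\|_{H^1}^2
\]
are nonnegative for smooth~$f \geq 0$. If~$f = \phi_e$ and~$|t| \leq 1/4$, then
the first two terms vanish. By~\eqref{eq:multiplier},
$w^2\sum_ka_k\hat\phi_k^2(1 + k(k+n-2)) \leq C(\eta + w^2)$. So
Lemma~\ref{lem:polya}(i) and~\eqref{eq:w} give
\[
|\Psi'(t)| \leq \frac{C}{Kw}\Psi(t) + C_KE/w\qquad\text{for~$|t| \leq 1/4$.}
\]
By Grönwall's inequality, $\Psi(t) \leq C\Psi(0) + C_KE$ for~$|t| \leq 5Kw$.

The function~$I_{\tilde\phi_x,\tilde\phi_y}$ is a probability density bounded
by~$C/w$. It vanishes at~$0$ if~$|x\cdot y| > (n+4)w$, and it is supported
in~$[-5Kw,5Kw]$ if~$|x\cdot y| \leq Kw$. Since~$\rho \geq 0$, integrating the
bound for~$\Psi$ gives
\begin{equation}\label{eq:doubling}
\frac{1}{Kw}\int_{-Kw}^{Kw}\rho(t)\, dt \leq C\max_{|t|\leq(n+4)w}\rho(t) + C_KE.
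\end{equation}

Let~$q$ be the Taylor polynomial of degree~$n$ at~$0$ of
$\sum_{k\leq1/w}a_kP_k$. By~\eqref{eq:decay}, for~$|t| \leq Kw$ we have
\[
|\rho(t) - q(t)| \leq C_K\sum_{1\leq k\leq1/w}a_kk^{n+1-\kappa}w^{n+1}
+ C\sum_{k>1/w}a_kk^{-\kappa} \leq C_KE,
\]
because~$n + 1 - \kappa \geq 2$. In particular~$|q(0)| \leq C_KE$. Let~$S$ be
the maximum of~$|q|$ on~$[-Kw,Kw]$. All norms on polynomials of degree at
most~$n$ are equivalent, so~$S$ is at most~$C$ times the average of~$|q|$ over
this interval, and~$|q'| \leq CS/(Kw)$ there. Now~\eqref{eq:doubling} gives
$S \leq CS/K + C_KE$. Choosing~$K \geq 2C$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The kernel~$\Ecal_0(\phi_x,\phi_y)$ is nonnegative, has integral~$1$, and
vanishes if~$|x\cdot y| > 2w$. So $\Ecal_0^\rho \leq Cw^\kappa(\eta+w)$ by
Theorem~\ref{thm:flat}. By~\eqref{eq:multiplier},
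$\sum_ka_k\hat\phi_k^2 \leq \rho(1) - c\eta$. Lemma~\ref{lem:polya}(ii), applied
to~\eqref{eq:super}, now gives
\[
\rho(1) - c\eta + C(w/h)^\kappa(\eta+w) \geq 1/\alpha - C(h+w)
\]
for all~$h > 0$. Take for~$h$ a constant multiple of~$w$ so large
that~$C(w/h)^\kappa \leq c$. Then~$\rho(1) \geq 1/\alpha - Cw$, and
$w \leq r^{-1/n}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The lower bound}\label{sec:lower}

We build feasible solutions of~$\gamma_r(G_n)$ from random configurations of
points in the double cap that repel each other. We work in the real projective
space~$X$, and regard an invariant kernel~$A$ on~$X$ both as a kernel on the
sphere and as a function~$A(\theta)$ of the distance.

\subsection{Point processes}

The \defi{$j$th correlation measure} of a random finite configuration assigns to
a subset of~$X^j$ the expected number of ordered $j$-tuples of points, with
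distinct indices, that lie in it. The following construction is due to
Ambartzumian and Sukiasian~\cite{AS}; see also Kuna, Lebowitz, and
Speer~\cite{KLS}. We include a proof of the version we need.

\begin{lemma}\label{lem:process}
Let~$\Lambda$ be a finite Borel measure on~$X$ and let~$q\colon X^2 \to [0,1]$
be symmetric and Borel, with $\int q(x,y)\, d\Lambda(y) \leq 1/3$ for all~$x$.
Set $\Pi_j = \prod_{i<l\leq j}(1 - q(x_i,x_l))$. There is a random finite
configuration with correlation measures~$\Pi_j\, d\Lambda^j$.
\end{lemma}

\begin{proof}
Write~$q_x = q(x,\cdot)$. For Borel~$F\colon X \to [0,1]$, let
\[
\Xi(F) = \sum_{j\geq0}\frac{(-1)^j}{j!}\int\Pi_j\,F(x_1)\cdots F(x_j)\, d\Lambda^j.
\]
This functional is Lipschitz in the supremum norm, and its derivative in the
direction~$G$ is $-\int G(x)\,\Xi((1-q_x)F)\, d\Lambda(x)$.

Suppose that $\Xi((1-q_x)F) \leq 3\Xi(F)$ for all~$x$ and all~$F \leq y$; this
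is true for~$y = 0$. By Grönwall's inequality,
$\Xi(F) \geq \Xi(F_0)\exp(-3\int(F-F_0)\, d\Lambda)$ whenever
$0 \leq F_0 \leq F \leq y$. Taking~$F_0 = 0$ and~$F_0 = (1-q_x)F$ gives
\[
\Xi(F) \geq \exp(-3\Lambda(X))\qquad\text{and}\qquad
\Xi((1-q_x)F) \leq \exp(1)\,\Xi(F).
\]
So the supposition holds with a fixed margin, and we can increase~$y$ by a fixed
step. It follows that~$\Xi(F) > 0$ for all~$F \leq 1$.

Give~$X^j$ the nonnegative measure
$\frac{1}{j!}\Pi_j\,\Xi\bigl(\prod_{i\leq j}(1-q_{x_i})\bigr)\, d\Lambda^j$. The
resulting $j$th correlation measure has density
\[
\sum_{l,p\geq0}\frac{(-1)^p}{l!\,p!}\int\Pi_{j+l+p}\, d\Lambda^{l+p} = \Pi_j,
\]
and the case~$j = 0$ shows that the total mass is~$1$.
\end{proof}

Let~$B$ be the open ball of radius~$\pi/4$ centered at~$e$ and let~$f$ be the
uniform probability density on~$B$. Fix a probability measure~$\zeta$ on the
sphere~$\partial B$ that has a smooth density and whose support has diameter
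less than~$\pi/4$. The averages over~$\orto(n)$ of the product measures
$f\mu\otimes f\mu$, $f\mu\otimes\zeta$, and~$\zeta\otimes\zeta$ have densities
$A_{ff}$, $A_{f\zeta}$, and~$A_{\zeta\zeta}$ with the following properties.

The kernel~$A_{ff}$ is continuous, $A_{ff}(0) = 1/\alpha$,
and~$A_{ff}(\pi/2) = 0$. Next, $A_{f\zeta}(\theta)$ is the average of~$f$ over
the sphere of radius~$\theta$ around a point of~$\partial B$. So it extends
continuously to~$[0,\pi/2]$, with
\[
A_{f\zeta}(0) = 1/(2\alpha)\qquad\text{and}\qquad A_{f\zeta}(\pi/2) = 0.
\]
Finally, polar coordinates on~$\partial B$ show that the distance between two
independent samples of~$\zeta$ has density~$\theta^{n-3}$ times a smooth
function. So~$\theta A_{\zeta\zeta}(\theta)$ is smooth on~$[0,\pi/2]$, and it
vanishes for~$\theta \geq \pi/4$.

\begin{lemma}\label{lem:realize}
Let~$\sigma \geq 0$ and let~$q_1$, $q_2$ be invariant Borel kernels with values
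in~$[0,1]$ such that $m\int q_1(x,y)f(y)\, d\mu(y)$ and
$2m\sigma\int q_2(x,y)\, d\zeta(y)$ are at most~$1/3$ for all~$x$. If the kernel
\[
A = \Bigl(1 - \frac{1}{4m} - \frac{q_1}{4}\Bigr)A_{ff} + 2\sigma A_{f\zeta}
+ \sigma^2(1-q_2)A_{\zeta\zeta}
\]
is bounded, then it belongs to~$\Ccal_r^*$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:process} with~$\Lambda = mf\mu + 2m\sigma\zeta$ and
with~$q$ equal to~$q_1$ on~$B^2$, to~$q_2$ on~$(\partial B)^2$, and to~$0$
elsewhere. Add~$m$ independent points with density~$f$, apply a random rotation,
and lift the points to the sphere with independent random signs. The second
correlation measure of this configuration has density~$4m^2A$.

Let~$Z \in \Ccal_r$. The continuous kernel
$Z_w(x,y) = \langle Z,\phi_x\otimes\phi_y\rangle$ satisfies
$\sum_{i\neq j}Z_w(x_i,x_j) \geq 0$ for every $m$-tuple, and hence for every
longer tuple. Our configuration has at least~$m$ points,
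so~$\langle A,Z_w\rangle \geq 0$. Let~$w \to 0$.
\end{proof}

\subsection{Feasible solutions}

An invariant kernel~$A$ on~$X$ has \defi{coefficients}
$h_k\int A(\theta)P_k(\cos\theta)\, dV(\theta)$ for even~$k$, and it is positive
semidefinite if they are all nonnegative. Its \defi{gain} is
$\langle A,J\rangle - \alpha A(0)$. Set~$\epsilon = m^{-1/n}$. We look for a
continuous, positive-semidefinite~$A \in \Ccal_r^*$ with~$A(\pi/2) = 0$,
with~$A(0) \leq C$, and with gain at least~$c\epsilon$. Then~$A/A(0)$ is
feasible and shows that~$\gamma_r(G_n) \geq \alpha + c\epsilon$. Kernels
in~$\Ccal_r^*$ are nonnegative, so only coefficients with~$k \geq 2$ need to be
checked.

Let~$z_k(\theta) = h_k^{1/2}P_k(\cos\theta)$ and let~$y_k(\theta)$ be the
average of~$z_k$ over the ball of radius~$\theta$. The identity
\[
(n-1)\int_0^\theta P_k^n(\cos\theta')\sin^{n-2}\theta'\, d\theta'
= \sin^{n-1}\theta\,P_{k-1}^{n+2}(\cos\theta)
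\]
and~\eqref{eq:darboux} in dimension~$n+2$ give, uniformly
for~$\theta \in [\pi/8,\pi/4]$,
\begin{equation}\label{eq:yk}
ky_k(\theta) = c_2(\theta)\sin\omega_k(\theta) + O(1/k),
\end{equation}
with~$c_2$ positive and continuous. Write~$y_k$ and~$z_k$ for the values
at~$\pi/4$. By the Funk--Hecke formula, the coefficients of~$A_{ff}$
and~$A_{f\zeta}$ are~$y_k^2$ and~$y_kz_k$. Those of~$A_{\zeta\zeta}$ are
nonnegative. To repair negative coefficients we use the following kernel.

\begin{lemma}\label{lem:repair}
For large~$r$ there is a continuous invariant kernel~$A_* \in \Ccal_r^*$ with
$A_*(\pi/2) = 0$ and~$A_*(0) \leq C$ whose gain is at least~$-C\epsilon$ and
whose coefficients are at least~$c\min\{\epsilon^2,k^{-2}\}$ for all
even~$k \geq 2$.
\end{lemma}

\begin{proof}
Let~$A^t$ be defined like~$A_{ff}$, but for the ball of radius~$\pi/4-t$, and set
\[
A_* = \epsilon^2\int_\epsilon^{\pi/8}A^t\,t^{-3}\, dt.
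\]
Each~$A^t$ is in~$\Ccal_r^*$, as~$m$ independent points show. It vanishes
at~$\pi/2$ and has gain $1 - \alpha/V(\pi/4-t) \geq -Ct$. This leaves only the
coefficients, which are
$\epsilon^2\int_\epsilon^{\pi/8}y_k(\pi/4-t)^2\,t^{-3}\, dt$.

For large~$k$, keep only~$t \in [Y,2Y]$, where~$Y = \max\{\epsilon,2\pi/k\}$.
This interval contains a full period of the sine in~\eqref{eq:yk}, so the
coefficient is at least~$c\epsilon^2Y^{-2}k^{-2}$, as required. For each of the
finitely many other~$k$, the function~$y_k(\theta)$ is analytic and not
identically zero, so the coefficient is at least~$c\epsilon^2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let~$\lambda > 0$ be a small constant and let~$r$ be large in terms
of~$\lambda$. We have~$\omega_k(\pi/4) = (k-\kappa)\pi/4$, and the construction
depends on whether~$\kappa$ is an even integer. In both cases we use that the
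$k$th coefficient of a smooth kernel is at most~$Ck^{n-2-2p}$ times the~$L^1$
norm of its $p$-fold Laplacian, in absolute value.

Suppose first that~$n \not\equiv 2 \pmod 4$. Then~$\kappa$ is not an even
integer, and by~\eqref{eq:yk} there is~$k_0$ such that~$y_k^2 \geq ck^{-2}$ for
all even~$k \geq k_0$. This leaves room to lower the diagonal. Let
$E(\theta) = \lambda\epsilon\,\vartheta(\theta/\epsilon)$ and
\[
A = \Bigl(1 - \frac{1}{4m}\Bigr)A_{ff} - E + \epsilon^{1/2}A_*.
\]
We have $\langle E,J\rangle \leq C\lambda\epsilon^n = C\lambda/m$,
and~$A_{ff} \geq 1$ on the support of~$E$. So Lemma~\ref{lem:realize} applies
with~$\sigma = 0$ and~$q_1 = 4E/A_{ff}$, and~$A \in \Ccal_r^*$.

Taking~$p = 0$ and~$p = n$, we see that the $k$th coefficient of~$E$ is at most
\[
C\lambda k^{-2}(k\epsilon)^n\min\{1,(k\epsilon)^{-2n}\} \leq C\lambda k^{-2}.
\]
For~$k \geq k_0$ this is at most~$y_k^2/2$. For~$k < k_0$ it is~$O(\epsilon^3)$,
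while~$\epsilon^{1/2}A_*$ contributes at least~$c\epsilon^{5/2}$. So~$A$ is
positive semidefinite. As~$A_{ff}$ has gain zero, the gain of~$A$ is at least
$\alpha\lambda\epsilon - C\epsilon^{3/2}$, and~$A$ is as required.

Suppose now that~$n \equiv 2 \pmod 4$. For even~$k$, the
angle~$\omega_k(\pi/4)$ is then a multiple of~$\pi/2$, so~\eqref{eq:darboux}
and~\eqref{eq:yk} give~$|y_kz_k| \leq Ck^{-2}$. This allows us to put mass on
the boundary of the cap. Let~$\sigma = \lambda\epsilon$, let
$A' = (1 - \vartheta(\theta/\epsilon))A_{\zeta\zeta}$, and set
\[
A_0 = \Bigl(1 - \frac{1}{4m}\Bigr)A_{ff} + 2\sigma A_{f\zeta} + \sigma^2A'.
\]
This kernel is continuous and vanishes at~$\pi/2$. It is the kernel of
Lemma~\ref{lem:realize} for
\[
q_2 = \vartheta(\theta/\epsilon^2)\qquad\text{and}\qquad
q_1 = 4\sigma^2\bigl(\vartheta(\theta/\epsilon) - \vartheta(\theta/\epsilon^2)\bigr)
A_{\zeta\zeta}/A_{ff}.
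\]
Since~$A_{\zeta\zeta} \leq C/\theta$, we have~$0 \leq q_1 \leq C\lambda^2$ and
$m\langle q_1,J\rangle \leq Cm\sigma^2\epsilon^{n-2} = C\lambda^2$. Also
$m\sigma\int q_2(x,y)\, d\zeta(y) \leq Cm\sigma\epsilon^{2(n-2)} \leq C\lambda$.
So the lemma applies and~$A_0 \in \Ccal_r^*$.

We claim that the $k$th coefficient of~$A_0$ is at least
$-C\lambda^2\min\{\epsilon^2,k^{-2}\}$. If~$k \leq 1/\epsilon$, then the first
two terms of~$A_0$ contribute at least
$y_k^2/2 + 2\sigma y_kz_k \geq -2\sigma^2z_k^2 \geq -C\sigma^2$. The coefficient
of~$A'$ is at least $-h_k\|A_{\zeta\zeta} - A'\|_1 \geq -C(k\epsilon)^{n-2} \geq -C$.
If~$k > 1/\epsilon$, then the first two terms contribute at least
$-C\sigma k^{-2} \geq -C\lambda^2k^{-2}$. The $(n/2)$-fold Laplacian of~$A'$
is~$O(\theta^{-n-1})$ and vanishes for~$\theta < \epsilon/2$, so its~$L^1$ norm
is~$O(\epsilon^{-2})$, and the coefficient of~$A'$ is~$O((k\epsilon)^{-2})$.
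This proves the claim.

By Lemma~\ref{lem:repair}, there is a constant~$C_0$, independent of~$\lambda$,
such that $A = A_0 + C_0\lambda^2A_*$ is positive semidefinite. The
kernel~$A_{f\zeta}$ has gain~$1/2$, and~$A'$ has nonnegative gain
because~$A'(0) = 0$. So the gain of~$A$ is at least
$\lambda\epsilon - C\lambda^2\epsilon \geq \lambda\epsilon/2$, and again~$A$ is
as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
R.V.~Ambartzumian and H.S.~Sukiasian, Inclusion-exclusion and point processes,
{\it Acta Applicandae Mathematicae\/}~22 (1991) 15--31.

\bibitem{B}
B.~Bekker, {\it Optimization hierarchies for extremal geometry through complete
positivity}, Ph.D. Thesis, Delft University of Technology, 2026,
arXiv:2609.34845.

\bibitem{BKOV}
B.~Bekker, O.~Kuryatnikova, F.M.~de Oliveira Filho, and J.C.~Vera, Optimization
hierarchies for distance-avoiding sets in compact spaces, arXiv preprint, 2023;
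version dated September~16, 2025.

\bibitem{CS}
D.~Castro-Silva, Geometrical sets with forbidden configurations, {\it Forum of
Mathematics, Sigma\/}~11 (2023).

\bibitem{CDMVZ}
D.~Czifra, Á.~Dúcz, M.~Matolcsi, D.~Varga, and P.~Zsámboki, Improved bounds for
the double cap conjecture, arXiv:2605.28709, 2026.

\bibitem{DOV}
E.~DeCorte, F.M.~de Oliveira Filho, and F.~Vallentin, Complete positivity and
distance-avoiding sets, {\it Mathematical Programming, Series~A\/}~191 (2022)
487--558.

\bibitem{DP}
E.~DeCorte and O.~Pikhurko, Spherical sets avoiding a prescribed set of angles,
arXiv:1502.05030, 2015.

\bibitem{FW}
P.~Frankl and R.M.~Wilson, Intersection theorems with geometric consequences,
{\it Combinatorica\/}~1 (1981) 357--368.

\bibitem{GT}
D.~Gilbarg and N.S.~Trudinger, {\it Elliptic Partial Differential Equations of
Second Order\/} (Second Edition), Springer-Verlag, Berlin, 1983.

\bibitem{IGPBF}
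A.~Ibiapina, C.A.~Gomes, A.~Pio, S.~Belo, and E.~Ferreira, An orthogonality
inequality in~$\mathbb{RP}^{n-1}$ and the double-cap conjecture,
arXiv:2610.27523, 2026.

\bibitem{K}
G.~Kalai, Some old and new problems in combinatorial geometry~I: around Borsuk's
problem, in: {\it Surveys in Combinatorics~2015}, Cambridge University Press,
Cambridge, 2015, pp.~147--174.

\bibitem{KP}
E.~de Klerk and D.V.~Pasechnik, Approximation of the stability number of a graph
via copositive programming, {\it SIAM Journal on Optimization\/}~12 (2002)
875--892.

\bibitem{KLS}
T.~Kuna, J.L.~Lebowitz, and E.R.~Speer, Realizability of point processes, {\it
Journal of Statistical Physics\/}~129 (2007) 417--439.

\bibitem{M}
A.~Montina, Communication cost of classically simulating a quantum channel with
subsequent rank-1 projective measurement, {\it Physical Review~A\/}~84 (2011),
arXiv:1110.5944.

\bibitem{Sch}
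I.J.~Schoenberg, Positive definite functions on spheres, {\it Duke Mathematical
Journal\/}~9 (1942) 96--108.

\bibitem{S}
G.~Szegö, {\it Orthogonal Polynomials\/} (Fourth Edition), American Mathematical
Society, Providence, 1975.

\bibitem{W}
H.S.~Witsenhausen, Spherical sets without orthogonal point pairs, {\it American
Mathematical Monthly\/}~81 (1974) 1101--1102.

\end{thebibliography}
\end{document}
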